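\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{roy}{Roy's theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title{On ordinary and uniform approximation to a point by rational subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We compare the ordinary exponent $\omega_d$ and the uniform exponent $\hat\omega_d$ of approximation to a point of $\mathbb R^n$ by rational subspaces of any intermediate dimension $d$. We find all pairs $(\hat\omega_d,\omega_d)$ with $\omega_d\ge2\hat\omega_d$. This gives the optimal lower bound for $\omega_d/\hat\omega_d$ whenever $\hat\omega_d\ge3\cdot2^{d-1}-1$. The bound does not depend on $n$, and for $n\ge4$ it is not the one given by the regular graph. For ratios below $2$ we find the largest $\hat\omega_d$ exactly if $n=3$, and up to a factor $e$ in general.

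{\bf AMS Subject Classification:} 11J13, 11H06

{\bf Keywords:} intermediate Diophantine exponents, uniform approximation, parametric geometry of numbers.

\section{Rational subspaces and Diophantine exponents}

Throughout, $\pmb\alpha=(\alpha_1,\dots,\alpha_n)$ is a real vector such that $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\mathbb Q$. Let $0\le d\le n-1$, and let $L\subset\mathbb R^{n+1}$ be a rational subspace of dimension $d+1$, that is, of projective dimension $d$. Its height $H(L)$ is the covolume of $L\cap\mathbb Z^{n+1}$ in $L$. We write ${\rm dist}(\pmb\alpha,L)$ for the sine of the angle between $(1,\pmb\alpha)$ and $L$, and consider the system
\begin{equation}\label{sys}
\begin{cases}
H(L)\,{\rm dist}(\pmb\alpha,L)\le Q^{-\gamma},\\
H(L)\le Q.
\end{cases}
\end{equation}
The \emph{ordinary exponent} $\omega_d=\omega_d(\pmb\alpha)$ is the supremum of those $\gamma$ for which \eqref{sys} has a solution $L$ for an unbounded set of $Q$. The \emph{uniform exponent} $\hat\omega_d=\hat\omega_d(\pmb\alpha)$ is defined by asking for a solution for every large $Q$. These exponents go back to Schmidt \cite{S} and Laurent \cite{L}, and they satisfy
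$$
\frac{d+1}{n-d}\le\hat\omega_d\le\omega_d .
$$
The case $d=0$ is simultaneous approximation, and $d=n-1$ is approximation by one linear form.

Jarn\'{\i}k \cite{J} discovered that in these two cases a large uniform exponent forces a still larger ordinary one. The optimal form of this statement was conjectured by Schmidt and Summerer \cite{SS2} and proved by Marnat and Moshchevitin \cite{MM1}. If $d\in\{0,n-1\}$, $\omega_d<\infty$ and $g=\omega_d/\hat\omega_d$, then
\begin{equation}\label{reg}
\hat\omega_d\le\frac{1+g+\dots+g^{d}}{1+g^{-1}+\dots+g^{-(n-d-1)}},
\end{equation}
with equality for the so-called regular graph. Other proofs are in \cite{RC,NPR}. In \cite{MM2}, Marnat and Moshchevitin sharpened \eqref{reg} for $n=3$, $d=0$ by recording how often the best approximation vectors leave a three-dimensional subspace.

For the intermediate values $1\le d\le n-2$, transference inequalities were obtained in \cite{L,BL,G}, and Roy \cite{R2} described the joint spectrum of the ordinary exponents. We know of no counterpart of \eqref{reg} for general $n$. The regular graph gives equality in \eqref{reg} for every $d$, so one may expect that \eqref{reg} always holds. We show that it holds for $n=3$ and fails for every $n\ge4$ and every intermediate $d$. We also find the optimal inequality which replaces it when $g\ge2$. For $n\ge4$ and $1<g<2$ our answer is sharp only up to an absolute factor.

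\section{Patterns of successive minima}

We use the parametric geometry of numbers of Schmidt and Summerer \cite{SS1}, in the form given to it by Roy. An \emph{$(n+1)$-system} is a continuous piecewise linear map $\pmb P=(P_1,\dots,P_{n+1}):[q_*,\infty)\to\mathbb R^{n+1}$ with the following properties.

\smallskip
\noindent({\bf S1}) One has $0\le P_1(q)\le\dots\le P_{n+1}(q)$ and $P_1(q)+\dots+P_{n+1}(q)=q$.

\noindent({\bf S2}) On each linear piece one component has slope $1$ and the others are constant. We call the index of this component \emph{active}.

\noindent({\bf S3}) If at a point $q$ the active index changes from $l$ to $j>l$, then $P_l(q)=\dots=P_j(q)$.
\smallskip

\noindent The system is \emph{proper} if $P_1$ is unbounded. The following is the only external result that we need.

\begin{roy}[\cite{R1}, and Sections 2 and 3 of \cite{R2}]
For every $\pmb\alpha$ there is a proper $(n+1)$-system such that, for all $0\le d\le n-1$,
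$$
\frac1{1+\omega_d}=\liminf_{q\to\infty}\frac{P_1(q)+\dots+P_{n-d}(q)}q,\qquad
\frac1{1+\hat\omega_d}=\limsup_{q\to\infty}\frac{P_1(q)+\dots+P_{n-d}(q)}q .
$$
Conversely, for every proper $(n+1)$-system these equalities hold for some $\pmb\alpha$.
\end{roy}

From now on $1\le d\le n-2$. We put
$$
k=n-d\ge2,\qquad m=d+1\ge2,\qquad S=P_1+\dots+P_k,\qquad T=P_{k+1}+\dots+P_{k+m}.
$$
Then $\hat\omega_d=\liminf T/S$ and $\omega_d=\limsup T/S$.

In a proper system both $S$ and $T$ are unbounded. Let $q_1<q_2<\cdots$ be the points at which the active index passes from a value $\le k$ to a value $>k$. We call $[q_i,q_{i+1}]$ the \emph{$i$-th step}. During a step, first $T$ increases while $S$ is constant, and then $S$ increases while $T$ is constant. Write
$$
b_j^{(i)}=P_j(q_i)\quad(1\le j\le k),\qquad x_j^{(i)}=P_{k+j}(q_i)\quad(1\le j\le m),
$$
and $S_i=S(q_i)$, $T_i=T(q_i)$. By ({\bf S3}) the numbers $b_k^{(i)}$ and $x_1^{(i)}$ are equal. We denote their common value by $c_i$. The sequence $c_i$ is non-decreasing, and
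\begin{equation}\label{exp}
\hat\omega_d=\liminf_{i\to\infty}\frac{T_i}{S_i},\qquad\omega_d=\limsup_{i\to\infty}\frac{T_{i+1}}{S_i}.
\end{equation}

The \emph{reach} of the $i$-th step is the number $\rho_i\in\{0,\dots,d\}$ such that $P_{k+\rho_i+1}$ is the highest component which moves during this step. The step is \emph{long} if $P_1$ moves during it. Since all components are unbounded, infinitely many steps are long and infinitely many have reach $d$. These data play the part of the word of patterns in \cite{MM2}.

\begin{lemma}\label{Lpat}
{\rm(a)} We have $x_j^{(i+1)}\ge x_{j+1}^{(i)}$ for $1\le j\le\rho_i$, and $x_j^{(i+1)}=x_j^{(i)}$ for $j>\rho_i+1$.

{\rm(b)} If $j<k$ and $P_j$ moves during the $(r-1)$-th step, then
$$
b_{k-1}^{(r)}\ge c_{r-1}\qquad\text{and}\qquad S_r-S_{r-1}\ge c_r-b_j^{(r-1)}.
$$
\end{lemma}

\begin{proof}
Suppose that at a point $q\in[q_i,q_{i+1}]$ the active index passes from a value $\le l$ to a value $>l$. By ({\bf S3}) and monotonicity,
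$$
P_l(q_{i+1})\ge P_l(q)=P_{l+1}(q)\ge P_{l+1}(q_i).
$$
The active index is at most $k$ just before $q_i$. So such a point exists for each $l$ with $k<l\le k+\rho_i$, and this gives (a).

In (b) the active index takes the value $j$ during the step and exceeds $k$ just after $q_r$. Hence $b_l^{(r)}\ge b_{l+1}^{(r-1)}$ for $j\le l<k$. The case $l=k-1$ is the first inequality. The second one follows from
$$
S_r-S_{r-1}\ge\sum_{l=j}^k\big(b_l^{(r)}-b_l^{(r-1)}\big)\ge b_k^{(r)}-b_j^{(r-1)}.\qedhere
$$
\end{proof}

\section{Parameters}

For $j\ge0$ put $\Sigma_j(g)=1+g+\dots+g^{j-1}$, with $\Sigma_0=0$. For $g\ge1$ define
$$
R(g)=\frac{\Sigma_m(g)}{\Sigma_k(1/g)},\qquad
F_d(g)=\Sigma_m(g)-g^{d-1},\qquad
\theta(g)=\min_{1\le j\le k}\frac{g^{j-1}}j .
$$
So $R(g)$ is the right hand side of \eqref{reg}, and
$$
F_1(g)=g,\qquad F_2(g)=g^2+1,\qquad F_d(g)=g^d+g^{d-2}+g^{d-3}+\dots+1 .
$$
Both $R$ and $F_d$ are continuous, strictly increasing and unbounded. We set $R(\infty)=F_d(\infty)=\infty$. Note that $R(1)=m/k$ and $F_d(2)=3\cdot2^{d-1}-1$.

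\begin{lemma}\label{Lpar}
Let $1\le g<\infty$.

{\rm(a)} $R(g)=F_d(g)$ if $n=3$, and $R(g)<F_d(g)$ if $n\ge4$.

{\rm(b)} $\theta(g)\Sigma_m(g)<e\,R(g)$.

{\rm(c)} $R(g)>(1-1/g)\Sigma_m(g)$.
\end{lemma}

\begin{proof}
We have $R(g)\le\frac g{g+1}\Sigma_m(g)$, with equality only for $k=2$. Moreover
$$
F_d(g)-\frac g{g+1}\Sigma_m(g)=\frac{\Sigma_{m-2}(g)}{g+1},
$$
which vanishes only for $m=2$. This proves (a).

For $g=1$ the other two claims are clear. Let $g>1$ and $y=g/(g-1)$. Then $\Sigma_k(1/g)<y$, which is (c). For (b) we must show that $\theta(g)\Sigma_k(1/g)<e$. Put $J=\lfloor y\rfloor$. If $k\le J$, then
$$
\theta(g)\Sigma_k(1/g)\le g^{k-1}\le g^{1/(g-1)}<e.
$$
If $k>J$, then
$$
\theta(g)\Sigma_k(1/g)<\frac{y\,g^{J-1}}J=\frac{y^J}{J(y-1)^{J-1}}\le\Big(1+\frac1J\Big)^J<e,
$$
because $y^J/(y-1)^{J-1}$ increases for $y\ge J$, and $y<J+1$.
\end{proof}

\section{Results}

\begin{maintheorem}\label{T1}
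Let $1\le d\le n-2$. Suppose that $\omega_d(\pmb\alpha)<\infty$, and put $g=\omega_d(\pmb\alpha)/\hat\omega_d(\pmb\alpha)$. Then
\begin{equation}\label{main}
\hat\omega_d(\pmb\alpha)\le F_d(g)
\end{equation}
and
\begin{equation}\label{second}
\hat\omega_d(\pmb\alpha)\le\theta(g)\,\Sigma_{d+1}(g)<e\,R(g).
\end{equation}
\end{maintheorem}

The next theorem shows that \eqref{main} is optimal for $g\ge2$, and that \eqref{second} is optimal up to the factor $e$ for all $g$.

\begin{maintheorem}\label{T2}
Let $1\le d\le n-2$, let $1\le g\le\infty$, and let $\lambda\ge\frac{d+1}{n-d}$ be a real number. Suppose that either $\lambda\le R(g)$, or $g\ge2$ and $\lambda\le F_d(g)$. Then there exists $\pmb\alpha\in\mathbb R^n$ with
$$
\hat\omega_d(\pmb\alpha)=\lambda,\qquad\omega_d(\pmb\alpha)=g\lambda .
$$
\end{maintheorem}

Together with Lemma \ref{Lpar}(a), the two theorems give the following. Here $\hat\omega_d$ is assumed to be finite.

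\begin{corollary}
Let $1\le d\le n-2$.

{\rm(i)} The pairs $(\hat\omega_d,\omega_d)$ with $\omega_d\ge2\hat\omega_d$ which occur in $\mathbb R^n$ are exactly those satisfying
$$
\frac{d+1}{n-d}\le\hat\omega_d\le F_d\Big(\frac{\omega_d}{\hat\omega_d}\Big).
$$

{\rm(ii)} Let $\lambda\ge3\cdot2^{d-1}-1$, and let $G\ge2$ be the root of $F_d(G)=\lambda$. On the vectors with $\hat\omega_d=\lambda$ the ratio $\omega_d/\hat\omega_d$ takes exactly the values in $[G,\infty]$.

{\rm(iii)} For $n=3$ the pairs $(\hat\omega_1,\omega_1)$ which occur are exactly those with $\hat\omega_1\ge1$ and $\omega_1\ge\hat\omega_1^2$.
\end{corollary}

For example, in every dimension $n\ge d+2$ one has
$$
\omega_1\ge\hat\omega_1^{\,2}\quad\text{for lines},\qquad
\omega_2\ge\hat\omega_2\sqrt{\hat\omega_2-1}\quad\text{for planes (if }\hat\omega_2\ge1).
$$
These bounds are optimal for $\hat\omega_1\ge2$ and for $\hat\omega_2\ge5$ respectively. By Lemma \ref{Lpar}(a), inequality \eqref{reg} fails for every $n\ge4$ and every finite $g\ge2$.

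Our last result shows that the threshold $2$ is exact. It also shows that the extremal vectors are very different from those with a regular graph, all of whose exponents are finite.

\begin{maintheorem}\label{T3}
Let $n\ge4$ and $1\le d\le n-2$. Suppose that $\hat\omega_d(\pmb\alpha)<\omega_d(\pmb\alpha)<\infty$ and that \eqref{main} is an equality. Then $\omega_{n-1}(\pmb\alpha)=\infty$ and $\omega_d(\pmb\alpha)\ge2\hat\omega_d(\pmb\alpha)$.
\end{maintheorem}

\begin{remark}
The spectrum of the six exponents for $n=3$ is studied in \cite{RC}. We include that case for completeness, and our claim of novelty concerns $n\ge4$.
\end{remark}

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7} respectively.

\section{Proof of Theorem 1}\label{S5}

Let $\pmb P$ be a proper system attached to $\pmb\alpha$. Fix real numbers $\lambda,\mu$ with $0<\lambda<\hat\omega_d\le\omega_d<\mu$. In this section and in Section \ref{S7} we write $g=\mu/\lambda$. For all large $i$,
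\begin{equation}\label{basic}
\lambda S_i\le T_i\le T_{i+1}\le\mu S_i,\qquad\text{and hence}\qquad S_{i+1}\le gS_i .
\end{equation}

Given a large index $r$, put $i_0=r$. For $l=1,\dots,d$ let $i_l$ be the largest $i<i_{l-1}$ with $\rho_i\ge l$. Infinitely many steps have reach $d$, so these indices exist and $i_d\to\infty$ as $r\to\infty$. We write $s_l=S_{i_l}$, so that $s_0\ge s_1\ge\dots\ge s_d$. The idea of going back along such a chain comes from the proofs of \eqref{reg} in \cite{MM1,RC,NPR}.

\begin{lemma}\label{Lchain}
Let $r$ be large. Suppose that non-negative numbers $w_0,\dots,w_d$ and $\eta$ satisfy
$$
\sum_{l=0}^dc_{i_l}\le\sum_{l=0}^dw_ls_l-\eta s_d,
$$
and put $\Phi=\sum_{l=0}^dw_lg^{d-l}$. If $\Phi\le\mu$, then $\lambda+\eta\le\Phi$. In particular $\lambda\le\Phi$ in all cases.
\end{lemma}

\begin{proof}
For $0\le l\le d$ put $\Lambda_l=x_1^{(i_l)}+\dots+x_{l+1}^{(i_l)}$. Thus $\Lambda_0=c_{i_0}$ and $\Lambda_d=T_{i_d}$. For $1\le l\le d$ put
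$$
\delta_l=\sum_{j=1}^l\big(x_j^{(i_{l-1})}-x_j^{(i_l+1)}\big)\ge0 .
$$
A step whose number lies strictly between $i_l$ and $i_{l-1}$ has reach less than $l$. So it does not change $x_j$ for $j>l$. Therefore $T_{i_{l-1}}=T_{i_l+1}+\delta_l$, and \eqref{basic} gives $\lambda s_{l-1}\le\mu s_l+\delta_l$. Iterating, we get
\begin{equation}\label{growth}
s_j\le g^{d-j}s_d+\frac1\lambda\sum_{l=j+1}^dg^{l-1-j}\delta_l\qquad(0\le j\le d).
\end{equation}

On the other hand $\rho_{i_l}\ge l$, so Lemma \ref{Lpat}(a) gives
$$
\Lambda_l=c_{i_l}+\sum_{j=1}^lx_{j+1}^{(i_l)}\le c_{i_l}+\sum_{j=1}^lx_j^{(i_l+1)}=c_{i_l}+\Lambda_{l-1}-\delta_l .
$$
We add these inequalities and use $\lambda s_d\le T_{i_d}=\Lambda_d$. This yields
$$
(\lambda+\eta)s_d\le\sum_{j=0}^dw_js_j-\sum_{l=1}^d\delta_l .
$$
Now insert \eqref{growth}. The coefficient of $s_d$ on the right becomes $\Phi$. The coefficient of $\delta_l$ becomes
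$$
\frac1\lambda\sum_{j<l}w_jg^{l-1-j}-1\le\frac\Phi{g\lambda}-1=\frac\Phi\mu-1 .
$$
If $\Phi\le\mu$, this is not positive, and so $\lambda+\eta\le\Phi$. If $\Phi>\mu$, then $\lambda<\Phi$ trivially.
\end{proof}

\begin{lemma}\label{Lbottom}
For all large $i$ one has $c_i\le\theta(g)S_i$.
\end{lemma}

\begin{proof}
For $1\le j\le k$ put $U_j=b_1^{(i)}+\dots+b_{k-j}^{(i)}$, so that $S_i=c_i+U_1$ and $U_k=0$.

Let $1\le j<k$. Let $r>i$ be the least index such that one of $P_1,\dots,P_{k-j}$ moves during the $(r-1)$-th step. These components have the same values at $q_{r-1}$ as at $q_i$. Hence $S_{r-1}\le jc_r+U_j$. By Lemma \ref{Lpat}(b) and \eqref{basic},
$$
c_r-(U_j-U_{j+1})\le S_r-S_{r-1}\le(g-1)(jc_r+U_j).
$$
It follows that
$$
\big(j+1-gj\big)c_i\le gU_j-U_{j+1}.
$$
Indeed, if $j+1-gj\ge0$ we use $c_i\le c_r$, and otherwise we note that the right hand side is non-negative.

Let $1\le J\le k$. Multiply the last inequality by $g^{-j}$ and sum over $1\le j<J$. Both sides telescope, and we obtain
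$$
(Jg^{1-J}-1)c_i\le U_1-g^{1-J}U_J\le U_1.
$$
So $S_i\ge Jg^{1-J}c_i$ for every $J\le k$.
\end{proof}

We can now finish the proof. Take a large $r$ such that the $(r-1)$-th step is long. By Lemma \ref{Lpat}(b),
\begin{equation}\label{long}
c_{i_0}+c_{i_1}\le c_r+c_{r-1}\le b_k^{(r)}+b_{k-1}^{(r)}\le s_0 .
\end{equation}
For $l\ge2$ we use $c_{i_l}\le s_l$. So Lemma \ref{Lchain} applies with $\eta=0$ and
\begin{equation}\label{weights}
w_1=0,\qquad w_l=1\quad(l\ne1).
\end{equation}
For these weights $\Phi=F_d(g)$, and hence $\lambda\le F_d(g)$.

By Lemma \ref{Lbottom} we may also take $w_0=\dots=w_d=\theta(g)$ and $\eta=0$. This gives $\lambda\le\theta(g)\Sigma_m(g)$.

Let $\lambda\to\hat\omega_d$ and $\mu\to\omega_d$. With Lemma \ref{Lpar}(b) we obtain \eqref{main} and \eqref{second}. \qed

\section{Construction for Theorem 2}\label{S6}

\subsection{From a sequence of vectors to a system}

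\begin{lemma}\label{Lglue}
For all large $i$ let there be given real numbers
$$
0<b_1^{(i)}\le\dots\le b_k^{(i)}=x_1^{(i)}\le\dots\le x_m^{(i)}.
$$
Put $S_i=\sum_jb_j^{(i)}$ and $T_i=\sum_jx_j^{(i)}$. Suppose that $S_i$ increases strictly to infinity and that the following conditions hold.

\noindent{\rm({\bf i})} $x_j^{(i+1)}\ge x_{j+1}^{(i)}$ for $1\le j<m$.

\noindent{\rm({\bf ii})} For each $i$, either $b_j^{(i+1)}=b_j^{(i)}$ for all $j<k$, or $b_j^{(i+1)}\ge b_{j+1}^{(i)}$ for all $j<k$. The second alternative holds for infinitely many $i$.

Then there is a vector $\pmb\alpha$ for which \eqref{exp} holds.
\end{lemma}

\begin{proof}
Denote the data at $i$ by $b_j,x_j$ and those at $i+1$ by $b_j',x_j'$. We pass from the former to the latter by raising one component at a time with slope $1$, in the following order.

\begin{enumerate}
\item For $j=1,\dots,m-1$ raise $P_{k+j}$ from $x_j$ to $x_{j+1}$. Then raise $P_{k+m}$ from $x_m$ to $x_m'$.
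\item For $j=m-1,\dots,1$ raise $P_{k+j}$ from $x_{j+1}$ to $x_j'$.
\item In the first alternative of ({\bf ii}), raise $P_k$ to $b_k'$. In the second one, for $j=k,\dots,2$ raise $P_j$ from $b_j$ to $b_{j-1}'$, and then for $j=1,\dots,k$ raise $P_j$ to $b_j'$.
\end{enumerate}

By ({\bf i}) and ({\bf ii}) no component decreases and the order of the components is preserved. In this list of moves the index increases only from some $l$ to $l+1$, and only when $P_l=P_{l+1}$. This includes the passage to the next step, since $b_k'=x_1'$. So ({\bf S3}) holds after the moves of length zero are deleted.

We have $b_k^{(i)}\ge S_i/k\to\infty$. After $k-1$ further steps of the second kind, $b_1$ is at least $b_k^{(i)}$. So the system is proper. Finally, $T/S$ increases from $T_i/S_i$ to $T_{i+1}/S_i$ during moves 1 and 2, and decreases to $T_{i+1}/S_{i+1}$ during move 3. Roy's theorem completes the proof.
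\end{proof}

The next lemma produces the upper components from their sum.

\begin{lemma}\label{Ltop}
Let $c_i$ be a non-decreasing sequence of positive numbers and put $W_i=c_i+\dots+c_{i+m-1}$. Suppose that numbers $T_i$ satisfy
\begin{equation}\label{topcond}
mc_i\le T_i\le W_i,\qquad T_{i+1}\ge2T_i-2c_i .
\end{equation}
Then there are numbers $c_i=x_1^{(i)}\le\dots\le x_m^{(i)}$ with sum $T_i$ which satisfy {\rm({\bf i})}.
\end{lemma}

\begin{proof}
By continuity there is $h_i\in[c_i,c_{i+m-1}]$ such that the numbers
$$
x_j^{(i)}=\min(c_{i+j-1},h_i),\qquad1\le j\le m,
$$
have sum $T_i$. Since $x_1^{(i)}=c_i$ and $x_m^{(i)}=h_i$, we have $h_i\le T_i-c_i$. If $h_{i+1}<h_i$, then
$$
T_{i+1}\le\sum_{j=1}^{m-1}\min(c_{i+j},h_i)+h_{i+1}<T_i-c_i+h_i\le2T_i-2c_i,
$$
which contradicts \eqref{topcond}. So $h_{i+1}\ge h_i$, and ({\bf i}) follows.
\end{proof}

\subsection{The case $\lambda\le R(g)$}

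Choose a real $v$ with $1\le v\le g$ and $R(v)=\lambda$. Put $t_i=i$ if $g=1$, $t_i=g^i$ if $1<g<\infty$, and $t_i=2^{i^2}$ if $g=\infty$. Then $t_{i+1}/t_i\to g$, and $t_{i+1}\ge vt_i$ for large $i$. Define
$$
b_j^{(i)}=t_iv^{j-k},\qquad x_j^{(i)}=t_iv^{j-1}.
$$
Lemma \ref{Lglue} applies, always with the second alternative of ({\bf ii}). We have $T_i/S_i=\lambda$ and $T_{i+1}/S_i\to g\lambda$, as required. For $v=g$ this is the regular graph.

\subsection{The case $2\le g<\infty$ and $R(g)<\lambda\le F_d(g)$}

Now the $k-1$ lowest components will move only at selected steps. Let $\mathcal R$ be an infinite set of positive integers, to be chosen below. For $i\ge\min\mathcal R$ let $r(i)$ be the largest element of $\mathcal R$ not exceeding $i$, and put
$$
S_i=g^i,\qquad Y_i=g^{r(i)-1},\qquad c_i=S_i-Y_i .
$$
Since $g\ge2$, we have
\begin{equation}\label{half}
Y_i\le S_{i-1}\le\tfrac12S_i\le c_i<S_i .
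\end{equation}
In particular the sequence $c_i$ is increasing.

We define the lower components by induction. For $i=\min\mathcal R$ put $b_1^{(i)}=\dots=b_{k-1}^{(i)}=Y_i/(k-1)$ and $b_k^{(i)}=c_i$. For larger $i$ write $b_j=b_j^{(i-1)}$ and put
$$
\big(b_1^{(i)},\dots,b_k^{(i)}\big)=
\begin{cases}
(b_1,\dots,b_{k-1},\,c_i),&\text{if } i\notin\mathcal R,\\
(b_2,\dots,b_{k-1},\,b_1+b_k,\,c_i),&\text{if } i\in\mathcal R.
\end{cases}
$$
The first $k-1$ coordinates always have sum $Y_i$. So the total sum is $S_i$, and by \eqref{half} the coordinates are in non-decreasing order. Condition ({\bf ii}) holds.

By Lemmas \ref{Lglue} and \ref{Ltop}, it remains to choose $\mathcal R$ and numbers $T_i$ such that \eqref{topcond} holds for large $i$ and $T_i/S_i\to\lambda$. If $m\ge3$, then Lemma \ref{Lpar}(c) gives $\lambda>(2^m-1)/2>m$. So the two cases below cover all possibilities.

\smallskip
\noindent{\bf Case 1: $\lambda\ge m$.} Let $\mathcal R$ be the set of positive squares. We have
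$$
W_i=g^i\Sigma_m(g)-(Y_i+\dots+Y_{i+d}).
$$
Write $r=r(i+d)=i+d-j$ with $j\ge0$. At most $j+1$ of the terms $Y_i,\dots,Y_{i+d}$ have index at least $r$, and each of those equals $g^{i+d-j-1}$. Since $j+1\le2^j\le g^j$, their sum is at most $g^{i+d-1}$. Each remaining term is at most $g^{r'-1}$, where $r'$ is the square preceding $r$. These terms are $o(g^i)$, because $r-r'\to\infty$ and $r\le i+d$. Therefore
$$
W_i\ge\big(F_d(g)-o(1)\big)g^i .
$$
Put $T_i=\min(\lambda g^i,W_i)$. Then $T_i/S_i\to\lambda$. Both $\lambda g^i$ and $W_i$ are at least $mc_i$, so the first part of \eqref{topcond} holds. Also $T_{i+1}\ge2T_i-o(g^i)$, while $2c_i\ge g^i$. So the second part holds for large $i$.

\smallskip
\noindent{\bf Case 2: $m=2$ and $\lambda<2$.} By Lemma \ref{Lpar}(c) we have $\lambda>2(1-1/g)$, that is, $g^{-1}>1-\lambda/2$. Let $p\ge1$ be the largest integer with $g^{-p}\ge1-\lambda/2$. Then
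$$
g^{-p}<g(1-\lambda/2)\le g-\lambda .
$$
Let $\mathcal R$ consist of the positive multiples of $p$, and put $T_i=\lambda S_i$. Since $Y_i\ge g^{-p}S_i$, we get $2c_i\le T_i$. If $i+1\in\mathcal R$, then
$$
W_i=(g-g^{-p})S_i\ge T_i .
$$
Otherwise $W_i=(1+g)S_i-2Y_i\ge gS_i\ge T_i$. Finally $T_{i+1}\ge2T_i$, so \eqref{topcond} holds.

\smallskip
Theorem \ref{T2} is proved. \qed

\section{Proof of Theorem 3}\label{S7}

Put $g_0=\omega_d/\hat\omega_d$. By assumption $g_0>1$ and $\hat\omega_d=F_d(g_0)$, so $F_d(g_0)<\omega_d$. We keep the notation of Section \ref{S5}, and take $\lambda,\mu$ so close to $\hat\omega_d,\omega_d$ that $F_d(g)<\mu$.

Suppose that there is $\eta>0$, independent of $\lambda$ and $\mu$, such that for arbitrarily large $r$
\begin{equation}\label{loss}
\sum_{l=0}^dc_{i_l}\le s_0+\sum_{l=2}^ds_l-\eta s_d .
\end{equation}
Then Lemma \ref{Lchain} with the weights \eqref{weights} gives $\lambda+\eta\le F_d(g)$. In the limit $\hat\omega_d+\eta\le F_d(g_0)$, which is a contradiction. We show that \eqref{loss} holds if either conclusion of the theorem is false.

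First assume that $\omega_{n-1}<\infty$. By Roy's theorem there is $\eta>0$ such that $P_1(q)\ge\eta q\ge\eta S(q)$ for large $q$. Take a large $r$ such that the $(r-1)$-th step is long. If $d\ge2$, then
$$
c_{i_d}\le s_d-b_1^{(i_d)}\le(1-\eta)s_d,
$$
and with \eqref{long} this gives \eqref{loss}. If $d=1$, then $k=n-1\ge3$, and \eqref{long} improves to
$$
c_{i_0}+c_{i_1}\le s_0-b_1^{(r)}\le s_0-\eta s_1 .
$$
This is again \eqref{loss}. Hence $\omega_{n-1}=\infty$, that is, $\liminf P_1(q)/q=0$.

Now assume that $g_0<2$. Fix $\eta>0$ with $2(1-1/g_0)<1-2\eta$. We may suppose that $2(1-1/g)\le1-2\eta$. There are arbitrarily large $q$ with
$$
P_1(q)\le\frac{\eta q}{2(1+\mu)} .
$$
For such a $q$ let $r$ be the least index with $P_1(q_r)>P_1(q)$. Then the $(r-1)$-th step is long and $q<q_r\le(1+\mu)S_r$. So $b_1^{(r-1)}\le P_1(q)\le\eta S_r/2$. By Lemma \ref{Lpat}(b) and \eqref{basic},
$$
c_r\le S_r-S_{r-1}+b_1^{(r-1)}\le\Big(1-\frac1g+\frac\eta2\Big)S_r .
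$$
Therefore $c_{i_0}+c_{i_1}\le2c_r\le(1-\eta)s_0\le s_0-\eta s_d$, and \eqref{loss} follows. This contradiction shows that $g_0\ge2$. \qed

\section{Comments on the case $g<2$}

The shape of $F_d$ can be read off from the proof. The linear independence of $1,\alpha_1,\dots,\alpha_n$ forces long steps. A long step puts both $c_{r-1}$ and $c_r$ inside the single sum $S_r$, and this removes the term $g^{d-1}$ from $\Sigma_{d+1}(g)$. In the regular graph every step is long. When $g\ge2$, one step can lift a negligible component up to the level $c_r$. So long steps may be as rare as we like, and the dimension $n$ disappears from the answer.

When $g<2$, Lemma \ref{Lbottom} shows that several lower components must remain comparable with $c_i$ at all times, and the order in which they are raised begins to matter. For $n\ge4$ and $1<g<2$ we have not found the exact supremum of $\hat\omega_d$. Theorems \ref{T1} and \ref{T2} place it between $R(g)$ and $\min\big(F_d(g),eR(g)\big)$, and by Theorem \ref{T3} the value $F_d(g)$ is not attained. Its determination remains open.

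\end{document}
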